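\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}

\title{Limited ranges in the Kirkpatrick--Barton model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kirkpatrick--Barton system describes a population adapting to an environmental gradient. Its main prediction, obtained numerically in 1997, is that gene flow can confine the population to a limited range. We prove that the corresponding steady states exist and identify their parameter region, with no small parameter. Let $A$ be the genetic potential, $B$ the gradient, $r$ the growth rate, and $k=B/\sqrt2-A/2$. There is no limited range when $k\le0$. When $k>0$, there is a finite number $r^*>k$ such that a limited range exists for $k<r<r^*$, and none exists for $r\le k$ or $r>r^*$. All limited ranges are symmetric and have Gaussian tails. We also bound $r^*$ explicitly, determine its asymptotics as $A/B\to0$, and construct a stationary front.
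\end{abstract}

\section{Introduction}

This paper studies the steady states of the system
\begin{equation}\label{KB}
\begin{cases}
n_t=n_{xx}+\big(r-n-\frac12(z-Bx)^2\big)n, & x\in\R,\\[2pt]
z_t=z_{xx}+2\dfrac{n_x}{n}z_x-A(z-Bx), & x\in\R,
\end{cases}
\end{equation}
where $r,A,B$ are positive constants. Here $n(t,x)$ is the density of a sexually reproducing population and $z(t,x)$ is the local mean of a quantitative trait. The optimal trait at $x$ is $Bx$, and a deviation from it lowers the growth rate below its maximum $r$. The constant $A$ measures the response to selection. The drift $2n_x/n$ represents gene flow from crowded places to sparse ones. One can scale $r$ to $1$, as is customary, but it is convenient to keep it.

System \eqref{KB} is due to Kirkpatrick and Barton \cite{KB}, who built on work of Pease, Lande and Bull \cite{PLB}. It is a basic model for the question of why species have borders where there is no physical barrier. The state $(n,z)=(r,Bx)$, which fills the whole line, is always a solution. For a localized population, however, the simulations of \cite{KB} show three outcomes.

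\medskip
\noindent{\bf (A1)} For shallow gradients, the population adapts and its range is unlimited.

\smallskip
\noindent{\bf (A2)} For intermediate gradients, it settles to a steady state with a {\it limited range}. The density has one peak, and migrants from the centre hold the trait at the margins far from its optimum.

\smallskip
\noindent{\bf (A3)} For steep gradients, it dies out.
\medskip

If the competition term $-n$ is deleted, \eqref{KB} has an explicit solution with Gaussian density and linear trait, whose growth rate suggests where {\bf (A3)} begins \cite{PLB,KB}. Explicit Gaussian steady states are also available when density regulation is logarithmic \cite{Bar}. For small $A$, Mirrahimi and Raoul \cite{MR} reduced \eqref{KB} formally to one equation, and proved that the reduced equation has a threshold separating invasion fronts from steady states. Miller and Zeng \cite{MZ} studied stability in a simplified version of the model. For \eqref{KB} itself, Miller \cite{Mil} used geometric singular perturbation theory to construct traveling waves and localized steady states with bounded $z-Bx$. Solutions with unbounded $z-Bx$, the type arising in {\bf (A2)}, were treated there numerically.

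To our knowledge, the existence of the steady states in {\bf (A2)} for the full system has remained open, as has the question whether they occupy a single window between two thresholds. We answer both questions.

\subsection{Definition of limited ranges of \eqref{KB}}

A {\it limited range} is a classical steady state $(n,z)$ of \eqref{KB} such that
\begin{itemize}
\item $n>0$, and for some $x_0$, $n$ is nondecreasing on $(-\infty,x_0]$ and nonincreasing on $[x_0,\infty)$;
\item $z'$ is bounded, and $|z(x)-Bx|\to\infty$ as $|x|\to\infty$.
\end{itemize}
This class is preserved by the translations $(n(x+a),z(x+a)-Ba)$ and by the reflection $(n(-x),-z(-x))$. Moreover,
\begin{equation}\label{scaling}
(\lambda^2n(\lambda x),\lambda z(\lambda x))\ \text{ is a limited range for the parameters }\ (\lambda^2r,\lambda^2A,\lambda^2B),\quad\lambda>0.
\end{equation}
A limited range is {\it centred} if $n$ is even and $z$ is odd.

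\subsection{Standing assumptions and notations}

Put
\[
k=\frac{B}{\sqrt2}-\frac A2 .
\]
The existence results use only the following assumption, which turns out to be necessary.

\medskip
\noindent{\bf (H)} $k>0$.
\medskip

For a steady state with $n>0$, we write
\[
y=Bx-z,\qquad p=-\frac{n'}{n},\qquad q=y',\qquad s=z'=B-q .
\]
The steady state equations become
\begin{equation}\label{ode}
n'=-pn,\qquad p'=p^2+r-n-\frac{y^2}{2},\qquad y'=q,\qquad q'=Ay-2p(B-q).
\end{equation}
The last equation has the two equivalent forms
\begin{equation}\label{flux}
(n^2s)'=-An^2y,\qquad -y''+2py'+Ay=2Bp .
\end{equation}
When $r=k$, system \eqref{ode} has the solution
\begin{equation}\label{gauss}
(n,p,y,q)=(0,\,kx,\,\sqrt2kx,\,\sqrt2k),
\end{equation}
which is the Gaussian solution of \cite{PLB,KB} at zero amplitude.

Where $y\ne0$, set $\kappa=p/y$. Differentiating the second equation of \eqref{ode} gives
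\begin{equation}\label{p2}
p''=2pp'+np-yq .
\end{equation}
Given the last two equations of \eqref{ode}, the substitution $p=\kappa y$ shows that \eqref{p2} is equivalent to
\begin{equation}\label{kappa}
\kappa''+2\Big(\frac qy-p\Big)\kappa'=\kappa(n-A+2B\kappa)-q .
\end{equation}
A centred limited range is called {\it regular} if $q$ and $\kappa$ are positive and nondecreasing on $[0,\infty)$. In that case $p'>0$. Thus $\log n$ is strictly concave, and $z$ is concave for $x>0$.

\subsection{Statements of the main results}

We begin with necessary conditions and with the shape of a limited range.

\begin{theorem}\label{T1}
If \eqref{KB} has a limited range $(n,z)$, then $0<k<r$. After a translation, $(n,z)$ is centred, $z(x)<Bx$ for $x>0$, $z'(0)<B$, and $z'>A/\sqrt2$ on $\R$. Furthermore,
\begin{equation}\label{tails}
\lim_{x\to\infty}z'(x)=\frac{A}{\sqrt2},\qquad \lim_{x\to\infty}\frac{\log n(x)}{x^2}=-\frac k2 .
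\end{equation}
\end{theorem}

The main theorem gives the window of existence.

\begin{theorem}\label{T2}
Assume {\bf (H)}. There is $r^*=r^*(A,B)\in(k,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] For every $r\in(k,r^*)$, \eqref{KB} has a regular limited range.
\item[(ii)] For $r\le k$ and for $r>r^*$, \eqref{KB} has no limited range.
\item[(iii)] The function $r^*$ is homogeneous of degree one, and
\[
\frac{B^2-A^2}{2A}\le r^*\le\frac{3(2B^2-A^2)}{4A}.
\]
\end{itemize}
\end{theorem}

In the normalization of \cite{KB} this has the following consequences.

\begin{corollary}\label{C}
Let $r=1$.
\begin{itemize}
\item[(i)] There is no limited range if $B\ge(A+2)/\sqrt2$ or if $B^2<\frac23A+\frac12A^2$.
\item[(ii)] There is a limited range if $\sqrt{A(A+2)}<B<(A+2)/\sqrt2$.
\item[(iii)] For every $A>0$, there is a limited range for all $B<(A+2)/\sqrt2$ close enough to this value.
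\end{itemize}
\end{corollary}

The next result shows that every central slope allowed by Theorem \ref{T1} occurs. It also produces a population which occupies a half-line and has a motionless border.

\begin{theorem}\label{T3}
Assume {\bf (H)}.
\begin{itemize}
\item[(i)] For each $s_0\in(A/\sqrt2,B)$, there is $r\in(k,r^*]$ for which \eqref{KB} has a regular limited range with $z'(0)=s_0$.
\item[(ii)] For some $r\in(k,r^*]$, \eqref{KB} has a steady state such that $n$ is positive and nonincreasing, $(n,z-Bx)\to(r,0)$ as $x\to-\infty$, and \eqref{tails} holds.
\end{itemize}
\end{theorem}

Finally, let $[0,\gamma^*)$ be the maximal interval on which the problem
\begin{equation}\label{volt}
S(\theta)=\frac1{\theta^2}\int_0^\theta\frac{t^2\,dt}{1-S(t)},\qquad S(0)=0,\qquad S<1,
\end{equation}
has a continuous solution. The kernel $t^2/\theta^2$ is bounded, so the solution exists locally and is unique. Since $S(\theta)\ge\theta/3$, the number $\gamma^*$ is finite.

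\begin{theorem}\label{T4}
As $A/B\to0$, one has $Ar^*(A,B)/B^2\to\gamma^*$.
\end{theorem}

Problem \eqref{volt} is the steady state problem obtained by imposing $n=r-y^2/2$, which is the reduction used in \cite{MR}. Theorem \ref{T4} therefore justifies that reduction at the level of the threshold. A rough numerical integration, not used in the proofs, gives $\gamma^*\approx1.19$. For $r=1$ and small $A$, this puts the threshold near $B=0.92\sqrt A$.

These results concern steady states. We do not prove uniqueness or stability, we do not decide the single value $r=r^*$, and we do not treat the time-dependent behaviour in {\bf (A1)} and {\bf (A3)}.

The construction adapts the method by which Issa, Salako and Shen \cite{ISS} obtained traveling waves of competitive chemotaxis systems. They freeze the self-generated drift, add a large linear term, and solve decoupled scalar equations between super- and sub-solutions. They then apply Schauder's theorem in the compact open topology, and identify limiting states by closing inequalities between infima and suprema. In \eqref{KB} the drift is unbounded, so we apply this scheme to the bounded quantities $(\kappa,q)$. The growth rate is recovered afterwards as a constant of integration. Two further ingredients make the thresholds sharp: the identity \eqref{identity} below, and a comparison principle for $q$ regarded as a function of $y$ (Lemma \ref{touch}).

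Section \ref{S2} proves Theorem \ref{T1}. Section \ref{S3} sets up the fixed point problem, and Section \ref{S4} uses it to prove Theorem \ref{T2} and Corollary \ref{C}. Theorems \ref{T3} and \ref{T4} are proved in Sections \ref{S5} and \ref{S6}.

\section{Proof of Theorem \ref{T1}}\label{S2}

We need two lemmas, both of which are used again later. Set
\[
\sigma=s-\frac{A}{\sqrt2}=\sqrt2k-q,\qquad v=y-\sqrt2p,\qquad G=r-k-n-\frac{v^2}{2}.
\]
Since $y^2/2-p^2=v^2/2+\sqrt2pv$, system \eqref{ode} gives
\[
\sigma'=2p\sigma-Av,\qquad v'=2pv-\sigma-\sqrt2G .
\]
Hence $m=n^2\sigma$ satisfies
\begin{equation}\label{m}
m'=-An^2v,\qquad m''-Am=\sqrt2A\,n^2G .
\end{equation}

\begin{lemma}\label{tail}
Let $(n,p,y,q)$ solve \eqref{ode} on $[0,\infty)$. Suppose that $n>0$, that $n$ and $q$ are bounded, and that $|y|\to\infty$. Then $k>0$, and as $x\to\infty$,
\begin{equation}\label{asym}
v\to0,\qquad \frac yx\to\sqrt2k,\qquad \frac px\to k,\qquad y^2\sigma\to\frac{A(r-k)}{\sqrt2}.
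\end{equation}
Moreover,
\begin{equation}\label{rep}
\sigma(x)=\sqrt{2A}\int_0^\infty\sinh(\sqrt A\,t)\,e^{-2\int_x^{x+t}p}\,G(x+t)\,dt .
\end{equation}
If the solution extends to $\R$ with $n,\sigma,v$ bounded, then
\begin{equation}\label{identity}
(r-k)\int_\R e^{\sqrt Ax}n^2\,dx=\int_\R e^{\sqrt Ax}n^2\Big(n+\frac{v^2}{2}\Big)dx,
\end{equation}
and in particular $r>k$.
\end{lemma}

\begin{proof}
Let $L>0$. For all large $x$ we have $p'\le p^2-L^2$. If $p<L$ at one such point, then eventually $p\le-L/2$, and $n$ is unbounded. Hence $p\to\infty$, and $n$ decays faster than every exponential.

The function $h=p-|y|/\sqrt2$ satisfies, for large $x$,
\[
h'=\Lambda h+b,\qquad \Lambda=p+|y|/\sqrt2\ge\max\{p,|h|\},\qquad |b|\le C .
\]
Let $\eta>0$. If $|h|\ge\eta$ at a point beyond which $p\ge2C/\eta$, then $|h|'\ge h^2/2$ from that point on, and $h$ blows up. Thus $h\to0$. It follows that $Ay/(2p)\to s_\infty=\pm A/\sqrt2$, with the eventual sign of $y$.

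Next, $s'=2p\,(s-Ay/(2p))$. If $|s-s_\infty|\ge\eta$ at a sufficiently large point, then $|s-s_\infty|'\ge p|s-s_\infty|$ from there on, and $s$ is unbounded. So $s\to s_\infty$. The case $y\to-\infty$ would give $y'\to B+A/\sqrt2>0$, which is absurd. Therefore $y\to+\infty$, $v\to0$, $q\to\sqrt2k$, and $k\ge0$.

After multiplication by $n^2(x)$, both sides of \eqref{rep} solve the second equation of \eqref{m} and decay faster than every exponential. They are therefore equal. If $k=0$, then $G\to r>0$, and \eqref{rep} gives $y'=-\sigma<0$ for large $x$. This contradicts $y\to+\infty$. Hence $k>0$, and the first three limits in \eqref{asym} follow. The substitution $t=u/p(x)$ in \eqref{rep} and dominated convergence give
\[
p^2\sigma\to\sqrt2A(r-k)\int_0^\infty ue^{-2u}\,du=\frac{\sqrt2A(r-k)}4,
\]
which is the fourth limit.

To obtain \eqref{identity}, integrate $\big(e^{\sqrt Ax}(m'-\sqrt Am)\big)'=\sqrt2Ae^{\sqrt Ax}n^2G$ over $\R$.
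\end{proof}

\begin{lemma}\label{order}
For $i=1,2$, let $(n_i,p_i,y_i,q_i)$ solve \eqref{ode} on $[0,\infty)$ with $r=r_i$. Assume that $n_i\ge0$, $y_i\ge0$, $q_i<B$, $q_i$ is bounded, and $p_i\to\infty$. Assume also that $(r_2-r_1)p_2\ge0$ on $[0,\infty)$, and that at $x=0$,
\[
r_1-n_1\le r_2-n_2,\qquad p_1\le p_2,\qquad y_1=y_2,\qquad q_1=q_2 .
\]
Then $r_1=r_2$ and the two solutions coincide.
\end{lemma}

\begin{proof}
Put $d_1=(r_2-n_2)-(r_1-n_1)$, $d_2=p_2-p_1$, $d_3=y_1-y_2$ and $d_4=q_1-q_2$. Then
\[
\begin{cases}
d_1'=-p_2d_1+n_1d_2+(r_2-r_1)p_2,\\
d_2'=d_1+(p_1+p_2)d_2+\frac12(y_1+y_2)d_3,\\
d_3'=d_4,\\
d_4'=2(B-q_2)d_2+Ad_3+2p_1d_4 .
\end{cases}
\]
The off-diagonal coefficients, the source term and the initial values are nonnegative. Hence all $d_j\ge0$. In particular $d_4'\ge2p_1d_4$. As $d_4$ is bounded and $p_1\to\infty$, this forces $d_4\equiv0$. The fourth equation now gives $d_2=d_3\equiv0$, the second gives $d_1\equiv0$, and the first gives $r_1=r_2$.
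\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Lemma \ref{tail} to the limited range and to its reflection. This yields $0<k<r$, the limits \eqref{tails}, and $y(\pm\infty)=\pm\infty$.

Let $x_0$ be as in the definition of a limited range. After a reflection we may assume $y(x_0)\ge0$. Since $p\ge0$ on $[x_0,\infty)$, the strong maximum principle for the second equation of \eqref{flux} gives $y>0$ on $(x_0,\infty)$. Translate so that the largest zero of $y$ is $0$; then $x_0\ge0$. Since $p\le0$ on $(-\infty,0]$, the maximum principle and Hopf's lemma give $y<0$ on $(-\infty,0)$ and $q(0)>0$. By \eqref{flux},
\begin{equation}\label{sint}
n^2s=A\int_x^\infty n^2y=-A\int_{-\infty}^xn^2y,
\end{equation}
so $s>0$ on $\R$.

The solution and its reflection have the same values of $n,y,q$ at $0$, and opposite values of $p$. Lemma \ref{order}, with $r_1=r_2$ and a suitable labelling, shows that they coincide. Thus the limited range is centred, and $p\ge0$ on $[0,\infty)$.

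The function $\kappa=p/y$ is now smooth and even, and it tends to $1/\sqrt2$. Suppose that $\kappa\ge1/\sqrt2$ somewhere. Then $\kappa$ attains a maximum $L\ge1/\sqrt2$. Inserting $y\ge p/L$ in \eqref{sint} gives $q\le B-A/(2L)$. At a maximum point the left side of \eqref{kappa} is nonpositive; at $x=0$ it equals $3\kappa''(0)$. Hence, at that point,
\[
(2BL-A)\Big(L-\frac1{2L}\Big)\le-Ln<0 .
\]
Both factors on the left are nonnegative, a contradiction. So $\kappa<1/\sqrt2$, and \eqref{sint} gives $s>A/\sqrt2$.
\end{proof}

\section{Super- and sub-solutions}\label{S3}

From now on {\bf (H)} is assumed. Fix constants
\begin{equation}\label{const}
N>0,\qquad 0<\delta<\sqrt2k,\qquad 0<\ell<\frac1{\sqrt2},\qquad\text{with}\quad \ell(N-A+2B\ell)\le\delta .
\end{equation}
For given $N$ and $\delta$, every small $\ell$ is admissible. The constant pairs $(\ell,\delta)$ and $(1/\sqrt2,\sqrt2k)$ will be the sub-solution and the super-solution. Let
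\[
\mathcal E=\Big\{(\kappa,q)\in C([0,\infty))^2:\ \kappa,q\text{ are nondecreasing},\ \ \ell\le\kappa\le\tfrac1{\sqrt2},\ \ \delta\le q\le\sqrt2k\Big\}.
\]
This set is convex and closed for the norm $\sup_xe^{-x}(|\kappa|+|q|)$, which induces on it the compact open topology.

Given $\nu\in[0,N]$ and $(\kappa,q)\in\mathcal E$, define
\begin{equation}\label{frozen}
y=\int_0^xq,\qquad p=\kappa y,\qquad E=e^{-\int_0^xp},\qquad n=\nu E,\qquad w=E^2y^2 .
\end{equation}
Note that
\begin{equation}\label{Ebound}
e^{-kx^2/2}\le E(x)\le e^{-\ell\delta x^2/2}.
\end{equation}
With $M=N+4B$, set
\[
\tilde s=\frac{A}{E^2}\int_x^\infty E^2y,\qquad F=M\kappa+q-\kappa(n-A+2B\kappa),
\]
and consider the linear equation
\begin{equation}\label{lin}
-(wK')'+MwK=wF,\qquad x>0 .
\end{equation}
The following lemma is proved in the Appendix.

\begin{lemma}\label{linear}
Equation \eqref{lin} has exactly one bounded solution $K$. It satisfies $\inf F\le MK\le\sup F$ and
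\begin{equation}\label{Kprime}
wK'=\int_0^xw\,(MK-F).
\end{equation}
If $F$ is nondecreasing, so is $K$.
\end{lemma}

Define
\[
\mathcal T(\nu,\kappa,q)=\big(K,\ \max\{B-\tilde s,\delta\}\big).
\]

\begin{lemma}\label{inv}
The map $\mathcal T:[0,N]\times\mathcal E\to\mathcal E$ is well defined and continuous, and its range is relatively compact.
\end{lemma}

\begin{proof}
In the variable $\tau=\int_0^xy$ we have
\[
\tilde s=A\int_0^\infty\exp\Big(-2\int_\tau^{\tau+t}\kappa\Big)dt .
\]
Since $\kappa$ is nondecreasing, $\tilde s$ is nonincreasing and
\begin{equation}\label{sbound}
\frac A{\sqrt2}\le\tilde s(x)\le\frac{A}{2\kappa(x)} .
\end{equation}
So the second component of $\mathcal T$ has the required properties.

By the choice of $M$, the expression defining $F$ is nondecreasing in $\kappa$ and $q$, and nonincreasing in $n$. Hence $F$ is nondecreasing in $x$. By \eqref{const},
\[
M\ell\le M\ell+\delta-\ell(N-A+2B\ell)\le F\le\frac M{\sqrt2}+\sqrt2k-\frac{\sqrt2B-A}{\sqrt2}=\frac M{\sqrt2}.
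\]
Lemma \ref{linear} shows that $K$ is nondecreasing and $\ell\le K\le1/\sqrt2$.

From \eqref{Kprime} we get $|K'|\le Mx/E^2$, so $K\in C^1([0,\infty))$. Also $\tilde s'=2p\tilde s-Ay$. Both derivatives are thus locally bounded, uniformly on $[0,N]\times\mathcal E$, which gives compactness. The function $\tilde s$ depends continuously on the data by \eqref{Ebound} and dominated convergence. So does $K$, by compactness and the uniqueness in Lemma \ref{linear}.
\end{proof}

\begin{lemma}\label{fixed}
Let $(\kappa,q)=\mathcal T(\nu,\kappa,q)$, and put
\begin{equation}\label{rdef}
r=\nu+\kappa(0)q(0).
\end{equation}
\begin{itemize}
\item[(i)] If $\nu=0$, then $(\kappa,q)\equiv(1/\sqrt2,\sqrt2k)$. Thus $r=k$, and \eqref{frozen} is the solution \eqref{gauss}.
\item[(ii)] If $\nu>0$ and $B-\tilde s(0)\ge\delta$, then \eqref{frozen} extends to a regular limited range with growth rate $r$. The second condition holds whenever $q(0)>\delta$.
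\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $l=\kappa(0)=\inf\kappa$. Since $\kappa'\ge0$, letting $x\to0$ in \eqref{Kprime} gives $l(2Bl-A)\ge q(0)$. Together with \eqref{sbound}, this yields
\[
l(2Bl-A)\ge\max\Big\{\delta,\frac{2Bl-A}{2l}\Big\}.
\]
Hence $2Bl>A$, and then $l^2\ge1/2$. So $\kappa\equiv1/\sqrt2$ and $\tilde s\equiv A/\sqrt2$.

(ii) Since $\tilde s$ is nonincreasing, $q=B-\tilde s$ everywhere. Thus the first, third and fourth equations of \eqref{ode} hold. Equation \eqref{lin} with $K=\kappa$ is \eqref{kappa}, so \eqref{p2} holds. Consequently $p'-p^2+n+y^2/2$ is constant, and its value at $0$ is \eqref{rdef}. As $p(0)=y(0)=0$, the solution extends to $\R$ by reflection. The bounds and the monotonicity in the definition of $\mathcal E$ make it a regular limited range.
\end{proof}

We use Schauder's theorem in the parametrized form due to Browder \cite{Bro}: {\it if $\mathcal E$ is a nonempty closed convex subset of a Banach space and $\mathcal T:[0,N]\times\mathcal E\to\mathcal E$ is continuous with relatively compact range, then $\{(\nu,u):\mathcal T(\nu,u)=u\}$ contains a connected set which meets both $\{\nu=0\}$ and $\{\nu=N\}$.} We denote such a connected set by $\mathcal C$.

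\section{Existence of limited ranges for $k<r<r^*$}\label{S4}

The first two lemmas give the explicit bounds.

\begin{lemma}\label{lower}
For each $\ell\in(A/(2B),1/\sqrt2)$, there is a regular limited range whose growth rate satisfies
\[
r\ge\frac{(2B\ell-A)(1-\ell^2)}{2\ell^2}.
\]
\end{lemma}

\begin{proof}
Take
\[
\delta=B-\frac A{2\ell},\qquad N=(2B\ell-A)\Big(\frac1{2\ell^2}-1\Big).
\]
Then \eqref{const} holds, with equality in the last condition. By \eqref{sbound}, $B-\tilde s\ge\delta$ on all of $\mathcal E$. A fixed point with $\nu=N$ is therefore a regular limited range, and \eqref{rdef} gives $r\ge N+\ell\delta$. This is the stated bound.
\end{proof}

\begin{lemma}\label{upper}
Every regular limited range satisfies
\[
\frac{s(0)q(0)}{A}<r<\frac{3(2B^2-A^2)}{4A}.
\]
\end{lemma}

\begin{proof}
In this proof a subscript $0$ denotes the value at $x=0$. The function
\[
(n')^2+\Big(r-\frac{y^2}2\Big)n^2-\frac23n^3
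\]
has derivative $-n^2yq$ and tends to zero. Using \eqref{flux} and integrating by parts, we find
\[
An_0^2\Big(r-\frac23n_0\Big)=A\int_0^\infty n^2yq=n_0^2s_0q_0+\int_0^\infty n^2sq' .
\]
Since $q'=-s'\ge0$, the last integral lies between $0$ and $\frac12n_0^2(s_0^2-A^2/2)$. This gives the first inequality. As $s_0+q_0=B$, it also gives
\[
A\Big(r-\frac23n_0\Big)\le\frac{B^2-q_0^2}{2}-\frac{A^2}4 .
\]
Finally $r-n_0=p'(0)>0$, so the left side exceeds $Ar/3$.
\end{proof}

For a regular limited range, for the solution \eqref{gauss}, and for any element of $\mathcal E$, the function $y$ is an increasing bijection of $[0,\infty)$. We can then write $q=Q(y)$.

\begin{lemma}\label{touch}
Let $r_1<r_2$. Let $(n_1,p_1,y_1,q_1)$ be a regular limited range or the solution \eqref{gauss}, with growth rate $r_1$ and $q_1=Q_1(y_1)$. Let $(n_2,p_2,y_2,q_2)$ be a centred limited range with growth rate $r_2$. If $Q_1(y_2)\ge q_2$ on $[0,\infty)$, then this inequality is strict everywhere.
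\end{lemma}

\begin{proof}
Extend $Q_1$ evenly. It is smooth, and the inequality holds on $\R$. Suppose that equality holds at $x_2\ge0$. Put $\bar y=y_2(x_2)$, and let $x_1\ge0$ satisfy $y_1(x_1)=\bar y$. Then $q_2(x_2)=q_1(x_1)>0$, so $q_2=Q_2(y_2)$ near $x_2$ for a smooth function $Q_2$. At $\bar y$ we have
\[
Q_1=Q_2,\qquad Q_{1,y}=Q_{2,y},\qquad Q_{1,yy}\ge Q_{2,yy}.
\]
By \eqref{ode}, both solutions satisfy
\[
QQ_y=Ay-2p(B-Q),\qquad QQ_{yy}+Q_y^2=A+2pQ_y-\frac{2(B-Q)}{Q}\,p',
\]
where $p'$ is the derivative in $x$. Since $0<Q<B$, the first relation gives $p_1(x_1)=p_2(x_2)$, and the second gives $p_1'(x_1)\le p_2'(x_2)$. The equation for $p$ then yields $r_1-n_1(x_1)\le r_2-n_2(x_2)$.

Lemma \ref{order} now applies to the two solutions started at $x_1$ and $x_2$. It gives $r_1=r_2$, a contradiction.
\end{proof}

\begin{lemma}\label{interval}
If there is a limited range with growth rate $r_2$, then there is a regular limited range for every growth rate $r_1\in(k,r_2)$.
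\end{lemma}

\begin{proof}
By Theorem \ref{T1}, the given limited range $(n_2,p_2,y_2,q_2)$ can be taken centred, and then $q_2(0)>0$ and $q_2<\sqrt2k$. Take $N=r_2$, $\delta=q_2(0)/2$, and $\ell$ so small that \eqref{const} holds. Suppose that there is no regular limited range with growth rate $r_1$. With $r$ given by \eqref{rdef}, let
\[
\mathcal G=\big\{(\nu,\kappa,q)\in\mathcal C:\ r\le r_1\ \text{ and }\ Q(y_2)\ge q_2\text{ on }[0,\infty)\big\}.
\]
This set is closed in $\mathcal C$. By Lemma \ref{fixed}(i), it contains the point of $\mathcal C$ with $\nu=0$. It contains no point with $\nu=N$, because $r>r_2$ at such a point. We obtain a contradiction by showing that $\mathcal G$ is open in $\mathcal C$.

Fix a point of $\mathcal G$. There $q(0)\ge2\delta$, so by Lemma \ref{fixed} it is a regular limited range or the solution \eqref{gauss}. Hence $r<r_1$ and $\kappa(\infty)=1/\sqrt2$. By Lemma \ref{touch},
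\begin{equation}\label{strict}
Q(y_2)>q_2\quad\text{on }[0,\infty).
\end{equation}
Since $r_1<r_2$, the last limit in \eqref{asym} provides $\kappa_1\in(0,1/\sqrt2)$ and $Y>0$ such that
\begin{equation}\label{far}
0<\frac{\sqrt2A(r_1-k)}{4\kappa_1^2y_2^2-A}<\sqrt2k-q_2\qquad\text{wherever } y_2\ge Y .
\end{equation}
Choose $X$ with $\kappa(X)>\kappa_1$, and increase $Y$ so that $Y\ge BX$.

All nearby points of $\mathcal C$ satisfy $q(0)>\delta$, $r<r_1$ and $\kappa(X)>\kappa_1$. In particular they solve \eqref{ode}. For such a point, $y(x)\ge Y$ implies $x\ge X$, and hence $p(x)\ge\kappa_1y(x)$. Since $p$ is increasing and $G\le r_1-k$, formula \eqref{rep} gives
\[
\sqrt2k-q(x)\le\frac{\sqrt2A(r_1-k)}{4p(x)^2-A}\le\frac{\sqrt2A(r_1-k)}{4\kappa_1^2y(x)^2-A}\qquad\text{when } y(x)\ge Y.
\]
(If $\nu=0$, the left side is zero.) By \eqref{far}, these points satisfy $Q(y_2)>q_2$ wherever $y_2\ge Y$. The remaining set $\{x\ge0:y_2(x)\le Y\}$ is compact, so \eqref{strict} persists on it for all points close enough. Thus $\mathcal G$ is open.
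\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $r^*$ be the supremum of the growth rates for which a limited range exists. There are such growth rates by Lemma \ref{lower}, and all of them exceed $k$ by Theorem \ref{T1}. This gives $r^*>k$ and (ii). Lemma \ref{interval} gives (i). Lemma \ref{upper} and (i) give the upper bound in (iii), and \eqref{scaling} gives the homogeneity.

If $B>\sqrt2A$, the lower bound in (iii) is Lemma \ref{lower} with $\ell=A/B$. If $B\le\sqrt2A$, it follows from $(B^2-A^2)/(2A)\le k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The inequality $k<1$ means $B<B_0:=(A+2)/\sqrt2$. So (i) and (ii) follow from Theorems \ref{T1} and \ref{T2}.

For (iii), fix $\ell\in(A/(2B_0),1/\sqrt2)$. By \eqref{identity} and \eqref{Ebound}, the limited range of Lemma \ref{lower} satisfies
\[
r-k\ge N\,\frac{\int_\R e^{\sqrt Ax-3kx^2/2}\,dx}{\int_\R e^{\sqrt Ax-\ell\delta x^2}\,dx}.
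\]
The right side is positive and continuous in $B$ near $B_0$. Hence $k<1<r^*$ when $B<B_0$ is close to $B_0$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Put $q_0=B-s_0\in(0,\sqrt2k)$. Take $\delta=q_0/2$, $N=r^*$, and $\ell$ small. On $\mathcal C$ we have $q(0)=\sqrt2k$ when $\nu=0$. When $\nu=N$ we have $q(0)=\delta$, since otherwise Lemma \ref{fixed} would give a limited range with $r>r^*$. By connectedness, $q(0)=q_0$ at some point of $\mathcal C$, and $\nu>0$ there. Lemma \ref{fixed} and Theorem \ref{T2}(ii) complete the proof.

(ii) By (i), there are regular limited ranges with $q_j(0)\to0$ and growth rates $r_j\to r\in[k,r^*]$. Since $r_j-n_j(0)=\kappa_j(0)q_j(0)\to0$, their values at $x=0$ tend to the equilibrium $(r,0,0,0)$ of \eqref{ode}. Define $x_j>0$ by $n_j(x_j)=r_j/2$. By continuous dependence, $x_j\to\infty$.

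For $x>0$ we have $n_j''\ge-r_jn_j$ and $n_j'\le0$. Hence $(n_j')^2\le r_jn_j(0)^2\le r_j^3$, so $p_j(x_j)$ is bounded. Since $p_j'>0$, we have $y_j^2/2\le p_j^2+r_j$, so $y_j(x_j)$ is bounded too. Moreover $0<q_j<\sqrt2k$ and $0\le p_j\le y_j/\sqrt2$ for $x\ge0$.

Along a subsequence, the translates by $x_j$ therefore converge locally uniformly to a solution of \eqref{ode} on $\R$. Its component $n$ is positive, bounded and nonincreasing, with $n(0)=r/2$. Its components $p,y,q$ are nonnegative and nondecreasing, with $q\le\sqrt2k$.

As $x\to-\infty$, this solution tends to an equilibrium with $n>0$, which can only be $(r,0,0,0)$. If $q\equiv0$, then $y=p\equiv0$ and $n\equiv r$, contrary to $n(0)=r/2$. Hence $y\to\infty$ as $x\to\infty$. Lemma \ref{tail} now gives \eqref{tails} and $r>k$.
\end{proof}

\section{Proof of Theorem \ref{T4}}\label{S6}

With $\varepsilon=A/B$, homogeneity gives $Ar^*(A,B)/B^2=r^*(\varepsilon^2,\varepsilon)$. We may thus take $A=\varepsilon^2$ and $B=\varepsilon$.

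\begin{lemma}\label{limit}
Let $\varepsilon_j\to0$, and consider regular limited ranges for $(A,B)=(\varepsilon_j^2,\varepsilon_j)$ with growth rates $r_j\to\gamma\in(0,\infty)$. Then $\gamma\le\gamma^*$. If in addition $s_j(0)=a\varepsilon_j$ for a fixed $a\in(0,1)$, then $\gamma<\gamma^*$ and $S(\gamma)=a$.
\end{lemma}

\begin{proof}
For $x\ge0$, regard $n_j$ and $S_j=s_j/\varepsilon_j\in(0,1)$ as functions of $V=y_j^2/2$. Both are nonincreasing. We first show that
\begin{equation}\label{nlim}
n_j(V)\to(\gamma-V)_+\quad\text{locally uniformly on }[0,\infty).
\end{equation}
Let $y_j(x_j)^2/2\to V_0$, and put $b=\gamma-V_0$. We have $0<y_j'<\varepsilon_j$ and $0<n_j<r_j$. So, in the variable $x$, a subsequence of $n_j(x_j+\cdot)$ converges locally uniformly to a bounded nonnegative solution of $u''+(b-u)u=0$ on $\R$. By the phase portrait, the only such solutions are the constants $0$ and $b_+$. If $b>0$ and the limit were $0$, then $n_j''+\frac b2n_j\le0$ on arbitrarily long intervals. By Sturm's comparison theorem, this is impossible for a positive function. This proves \eqref{nlim}.

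In the variable $V$, the first equation of \eqref{flux} reads $(n_j^2S_j)_V=-n_j^2/(1-S_j)$. Hence
\begin{equation}\label{Sj}
n_j^2(V)S_j(V)=n_j^2(\gamma)S_j(\gamma)+\int_V^\gamma\frac{n_j^2}{1-S_j},
\end{equation}
and by monotonicity
\[
\frac{Vn_j^2(V)}{1-S_j(V)}\le\int_0^V\frac{n_j^2}{1-S_j}\le r_j^2 .
\]
So for each $V\in(0,\gamma)$, the functions $S_j$ are bounded away from $1$ on $[V,\gamma]$. By Helly's theorem, a subsequence of $S_j$ converges pointwise. Passing to the limit in \eqref{Sj}, we find that the limit solves \eqref{volt} in the variable $\theta=\gamma-V\in(0,\gamma)$. It therefore equals $S$, and $\gamma\le\gamma^*$.

If $S_j(0)=a$, then $S_j\le a$, and we may also pass to the limit at $V=0$. The solution of \eqref{volt} then reaches the value $a<1$ at $\theta=\gamma$, and so it continues beyond $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Theorem \ref{T2}(iii), $(1-\varepsilon^2)/2\le r^*(\varepsilon^2,\varepsilon)\le3/2$. Apply Lemma \ref{limit} to regular limited ranges whose growth rates are within $\varepsilon$ of $r^*$. This gives
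\[
\limsup_{\varepsilon\to0}r^*(\varepsilon^2,\varepsilon)\le\gamma^*.
\]

Now fix $a\in(0,1)$. For small $\varepsilon$, Theorem \ref{T3}(i) provides a regular limited range with $s(0)=a\varepsilon$. By Lemma \ref{upper}, its growth rate lies in $[a(1-a),r^*]$. Lemma \ref{limit} then gives
\[
\liminf_{\varepsilon\to0}r^*(\varepsilon^2,\varepsilon)\ge\min\{\theta:S(\theta)=a\}.
\]
Since $S$ is continuous and less than $1$ on $[0,\gamma^*)$, the right side tends to $\gamma^*$ as $a\to1$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{linear}]
Solve \eqref{lin} on $[1/j,j]$ with Neumann boundary conditions. By the maximum principle, these solutions lie between $\inf F/M$ and $\sup F/M$. A subsequence converges locally to a solution on $(0,\infty)$ with the same bounds.

Let $K$ be any bounded solution. Since $w$ is integrable, $wK'$ has finite limits at $0$ and at $\infty$. Since $1/w$ is integrable near neither end and $K$ is bounded, both limits vanish. This gives \eqref{Kprime}. For the difference $D$ of two bounded solutions, it also gives $\int_0^\infty w\,((D')^2+MD^2)=0$, which proves uniqueness.

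Let $F$ be nondecreasing, and suppose that $K'<0$ on a maximal interval $(\alpha,\beta)$, where $0\le\alpha<\beta\le\infty$. Then $wK'$ is negative on this interval and tends to zero at both ends. Its derivative $w(MK-F)$ must be negative at some point and positive at a later point. This is impossible, because $MK-F$ is decreasing on $(\alpha,\beta)$.
\end{proof}

\end{document}
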